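\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\bx}{\mathbf x}
\newcommand{\bF}{\mathbf F}
\newcommand{\bV}{\mathbf V}
\newcommand{\dv}{\nabla\cdot}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Approach to Weak Solutions\\ in Nonlinear Poroelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the quasi-static Biot system with incompressible constituents, a dilation-dependent permeability, and Dirichlet, Neumann, or mixed conditions for the pressure. Bociu, Muha, and Webster proved that weak solutions exist. For a prescribed permeability, they also proved that the weak solution is unique, has a time-continuous displacement, and satisfies an energy estimate. We give a short proof of these results by expanding the pressure in the singular vectors of the pressure-to-displacement map. In this basis the system becomes a sequence of explicit scalar differential equations. Summing them gives the energy identity for every weak solution, and truncating them gives existence for the linear and nonlinear problems at once. The argument uses no mollification, fixed point map, Aubin--Lions lemma, or abstract parabolic theory. It treats all pressure boundary conditions together and, apart from a final $H^2$ bound, is valid on Lipschitz domains.
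\vskip.25cm
\noindent {\em 2020 AMS}: 35M13, 35A01, 35D30, 74F10, 76S05
\end{abstract}

\section{Introduction}

Slow deformations of a fluid-saturated elastic solid are governed by Biot's equations for the displacement $\bu$ and the pore pressure $p$. When both constituents are incompressible, as is commonly assumed for biological tissue, they read
\begin{equation}\label{biot}
\mathcal E\bu+\nabla p=\bF,\qquad [\dv\bu]_t-\dv[k(\dv\bu)\nabla p]=S,
\end{equation}
where $\mathcal E$ is the Lam\'e operator and $k$ is the permeability. Two difficulties arise in the theory of weak solutions. First, the formal energy identity comes from the multiplier $\bu_t$, which is not an admissible test function. Second, the nonlinearity is not monotone, so a construction by approximation requires strong convergence of the dilation $\dv\bu$. Bociu, Muha, and Webster \cite{BMW} overcame the first difficulty for the linearized system, and then dealt with the second through a fixed point argument.

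\vskip.2cm
\noindent{\bf Main Contributions.} We show that one choice of coordinates removes both difficulties. Let $Rq=-\mathcal E^{-1}\nabla q$ be the displacement produced by a pressure $q$. Between the energy spaces, $R$ is compact and injective. Hence there is a basis $(\varphi_j)$ of the pressure space in which, for $q=\sum_j a_j\varphi_j$,
\[
\langle\mathcal E Rq,Rq\rangle=\sum_j a_j^2,\qquad \|\nabla q\|_{L^2}^2=\sum_j\lambda_ja_j^2,\qquad \lambda_j\nearrow\infty .
\]
Testing the mass balance with $\varphi_j$ gives an equation for the scalar $a_j'(t)$. The first formula then reduces the energy identity to the rule $(a_j^2)'=2a_ja_j'$. The second shows that the high modes carry little elastic energy, which supplies the compactness.

\vskip.1cm
\noindent{\bf To summarize}, we recover the main results of \cite{BMW} from (i) one energy identity, valid for arbitrary weak solutions and for their approximants alike, and (ii) one Galerkin limit. The results are those of \cite{BMW}, under somewhat weaker hypotheses; our contribution is the simpler proof.

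\section{Main Results and Discussion}

\subsection{PDE Model}

Let $T>0$, and let $\Omega\subset\R^3$ be a bounded, connected Lipschitz domain with boundary $\Gamma$ and outward normal $\mathbf n$. Let $\Gamma_D\subset\Gamma$ be either empty or of positive surface measure, and set $\Gamma_N=\Gamma\setminus\Gamma_D$. As in \cite{BMW}, the Lam\'e parameters equal $1$. Writing $\zeta=\dv\bu$, we consider
\begin{equation}\label{system}
\begin{cases}
-\Delta\bu-2\nabla(\dv\bu)+\nabla p=\bF&\text{in }\Omega\times(0,T),\\
\zeta_t-\dv[\kappa(\bx,t,\zeta)\nabla p]=S&\text{in }\Omega\times(0,T),\\
\bu=\mathbf 0&\text{on }\Gamma\times(0,T),\\
p=0&\text{on }\Gamma_D\times(0,T),\\
\kappa\nabla p\cdot\mathbf n=0&\text{on }\Gamma_N\times(0,T),\\
\zeta(0)=d_0&\text{in }\Omega.
\end{cases}
\end{equation}
The choice $\kappa(\bx,t,s)=k(s)$ gives the nonlinear problem \eqref{biot}. The choices $\kappa=k(z(\bx,t))$ and $\kappa=K(\bx,t)$, with $z$ or $K$ prescribed, give the two linear problems of \cite{BMW}. We abbreviate $\kappa(\bx,t,\zeta(\bx,t))$ to $\kappa(\zeta)$.

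\subsection{Notation and Function Spaces}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $L_0^2(\Omega)$ for its subspace of functions of mean zero. The pressure space is
\[
V=\begin{cases}\{q\in H^1(\Omega):q|_{\Gamma_D}=0\},&\Gamma_D\ne\emptyset,\\ H^1(\Omega)\cap L^2_0(\Omega),&\Gamma_D=\emptyset,\end{cases}
\qquad \|q\|_V=\|\nabla q\|.
\]
By the Poincar\'e inequalities and Rellich's theorem, $V$ is a Hilbert space compactly embedded in $L^2(\Omega)$. The displacement space is $\bV=\mathbf H^1_0(\Omega)$, with inner product
\[
e(\bu,\bv)=2(\varepsilon(\bu),\varepsilon(\bv))+(\dv\bu,\dv\bv)=(\nabla\bu,\nabla\bv)+2(\dv\bu,\dv\bv)
\]
and norm $\|\bv\|_\bV=e(\bv,\bv)^{1/2}$. Here $\varepsilon$ is the symmetric gradient. The spaces $V'$ and $\bV'$ carry the dual norms, and $\langle\cdot,\cdot\rangle$ denotes either duality pairing. A function in $L^2(\Omega)$ acts on $V$ through $(\cdot,\cdot)$.

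Besides basic functional analysis, we use three classical facts.
\begin{itemize}
\item[(F1)] (Bogovski\u{\i} \cite[Section III.3]{galdi}.) For each $d_0\in L^2_0(\Omega)$ there is $\bu_0\in\bV$ with $\dv\bu_0=d_0$ and $\|\bu_0\|_\bV\le C(\Omega)\|d_0\|$.
\item[(F2)] (Carath\'eodory's existence theorem and continuation \cite[Chapter 2]{CL}.) Let $\Phi:(0,T)\times\R^n\to\R^n$ be measurable in $t$ and continuous in $a$, with $|\Phi(t,a)|\le m(t)(1+|a|)$ for some $m\in L^1(0,T)$. Then $a'=\Phi(t,a)$ has an absolutely continuous solution on $[0,T]$ for each initial value.
\item[(F3)] (Elliptic regularity \cite[Section 6.3]{ciarlet}.) If $\Omega$ is of class $\mathcal C^2$, $\mathbf g\in\mathbf L^2(\Omega)$, and $\bu\in\bV$ satisfies $e(\bu,\bv)=(\mathbf g,\bv)$ for all $\bv\in\bV$, then $\|\bu\|_{\mathbf H^2(\Omega)}\le C(\Omega)\|\mathbf g\|$.
\end{itemize}

\subsection{Statement of Results and Relationship to the Literature}

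We use the notion of solution of \cite[Definition 1]{BMW}.

\begin{definition}[Weak Solution]\label{def}
A weak solution of \eqref{system} is a pair $(p,\bu)\in L^2(0,T;V\times\bV)$ such that $\zeta=\dv\bu$ satisfies $\zeta_t\in L^2(0,T;V')$ and:

\noindent (a) for each $(q,\bv)\in V\times\bV$ and almost every $t$,
\begin{equation}\label{weak}
e(\bu,\bv)+(\nabla p,\bv)+(\kappa(\zeta)\nabla p,\nabla q)+\frac{d}{dt}(\zeta,q)=\langle\bF,\bv\rangle+\langle S,q\rangle;
\end{equation}
(b) $\zeta(0)=d_0$ in the sense of $C([0,T];V')$.
\end{definition}

\begin{assumption}[Permeability and Data]\label{ass}
The function $\kappa(\bx,t,s)$ is measurable in $(\bx,t)$, continuous in $s\in\R$, and satisfies $0<k_1\le\kappa\le k_2$ for constants $k_1,k_2$. The data satisfy
\[
d_0\in L^2_0(\Omega),\qquad \bF\in H^1(0,T;\bV'),\qquad S\in L^2(0,T;V').
\]
\end{assumption}

The first theorem concerns arbitrary weak solutions, however they are obtained.

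\begin{theorem}\label{th1}
Under Assumption \ref{ass}, every weak solution of \eqref{system} has the following properties.

\noindent (i) We have $\bu\in C([0,T];\bV)$ and, with $C=C(\Omega,\Gamma_D,T,k_1,k_2)$,
\begin{multline}\label{est}
\|\bu\|^2_{L^\infty(0,T;\bV)}+\|p\|^2_{L^2(0,T;V)}+\|\zeta_t\|^2_{L^2(0,T;V')}\\
\le C\Big(\|d_0\|^2+\|S\|^2_{L^2(0,T;V')}+\|\bF\|^2_{H^1(0,T;\bV')}\Big).
\end{multline}
(ii) If $\kappa$ does not depend on $s$, it is the only weak solution.

\noindent (iii) For every $\bu_0\in\bV$ with $\dv\bu_0=d_0$,
\begin{equation}\label{explicit}
\|\bu(T)\|_\bV^2+2\int_0^T\!\!\int_\Omega\kappa(\zeta)|\nabla p|^2\le 2(1+T)^2M\le 2e^{2T}M,
\end{equation}
where
\[
M=\|\bF(0)\|_{\bV'}^2+2\|\bF(T)\|_{\bV'}^2+2\|\bu_0\|_\bV^2+\frac1{k_1}\int_0^T\|S\|_{V'}^2+\int_0^T\|\bF_t\|_{\bV'}^2 .
\]
\end{theorem}

The second theorem gives existence, for the linear and nonlinear problems together.

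\begin{theorem}\label{th2}
Under Assumption \ref{ass}, problem \eqref{system} has a weak solution. If moreover $\Omega$ is of class $\mathcal C^2$ and $\bF\in L^2(0,T;\mathbf L^2(\Omega))$, then every weak solution satisfies
\begin{equation}\label{H2}
\|\bu\|_{L^2(0,T;\mathbf H^2(\Omega))}\le C(\Omega)\big(\|p\|_{L^2(0,T;V)}+\|\bF\|_{L^2(0,T;\mathbf L^2(\Omega))}\big),
\end{equation}
and the right side is bounded in terms of the data by \eqref{est}.
\end{theorem}

With $\kappa=k(z(\bx,t))$, these statements contain Theorems 2.1 and 2.2 and Corollary 2.3 of \cite{BMW} (in the arXiv numbering). With $\kappa=k(s)$ they contain the nonlinear existence result, Theorem 2.4, and with $\kappa=K(\bx,t)$ they give Corollary 2.5.

\begin{remark}
The hypothesis of \cite[Corollary 2.5]{BMW} is printed as $0<\|K\|_{L^\infty}<\infty$. We read it as $0<k_1\le K\le k_2$, since the literal condition does not suffice. Indeed, let $\Omega$ be of class $\mathcal C^2$, let $\bF=\mathbf 0$ and $S=0$, and let $K$ equal $0$ on a ball $\omega\Subset\Omega$ and $1$ elsewhere. Testing with $q\in C_0^\infty(\omega)$ of mean zero shows that $\zeta(t)-d_0$ is constant on $\omega$, while (F3) gives $\zeta(t)\in H^1(\Omega)$, for almost every $t$. So there is no weak solution if $d_0\notin H^1(\omega)$.
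\end{remark}

Existence for the nonlinear system was obtained by discretization in space and time in \cite{cao} (with a positive storage coefficient) and \cite{bgsw}, and by a multivalued fixed point theorem followed by a vanishing storage limit in \cite{BW}. The proof in \cite{BMW} has four stages. An energy estimate for time-continuous solutions is derived by mollification. Linear existence is quoted from the theory of implicit equations \cite{indiana,showmono}. Time continuity is deduced from elliptic regularity, interpolation, and inversion of the pressure-to-dilation map $B=\dv R$ modulo constants, with separate arguments for $\Gamma_D=\emptyset$ and $\Gamma_D\neq\emptyset$. Finally, the nonlinear problem is solved by the theorems of Aubin--Lions and Schauder. Below, Lemma \ref{energy} replaces the first and third stages, and Section \ref{nonlinear} replaces the second and fourth.

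For the linear problem, the shortest argument we know is that of Lee \cite[Section 3.3]{lee}, who gives $L^2(\Omega)$ the inner product $(B\cdot,\cdot)$ and quotes the parabolic existence theorem and chain rule of \cite{LM}. That work assumes the solid is not fully clamped, so that $B$ is coercive on $L^2(\Omega)$. This fails for \eqref{system}, where $B$ annihilates constants, and dilation-dependent permeability is not part of that result. Our argument needs only that $R$ is injective on $V$, and it proves the chain rule and the nonlinear existence statement directly.

The ingredients we combine are classical. The form $(Bp,q)=e(Rp,Rq)$ is used in \cite{auriault,show1}, and the translation that removes $\bF$ is used in \cite{BW,BMW}. Our basis consists of the consolidation modes for unit permeability, which go back to Biot \cite{biot}; see also Tamura \cite{tamura}. Lemma \ref{energy} is an instance of the chain rule of \cite{LM}, of which versions for implicit equations are known \cite{kuttler}. Obtaining compactness from Galerkin coefficients and a tail bound follows Hopf's treatment of the Navier--Stokes equations \cite{hopf}. What we exploit is that the modes of the constant-coefficient problem serve equally well for a rough or nonlinear permeability, although they no longer diagonalize the diffusion.

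\subsection{Remarks on Regularity of $\Omega$}

The standing hypothesis in \cite{BMW} is that $\Omega$ is of class $\mathcal C^2$, and Section 2.4 of that paper notes that a small gain of elliptic regularity would be enough. No gain is needed here, because compactness comes from the embedding of the pressure space into $L^2(\Omega)$. In the proofs, (F3) and the hypothesis $\bF\in L^2(0,T;\mathbf L^2(\Omega))$ enter only in \eqref{H2}, and (F1) serves only to bound the initial energy by $\|d_0\|$.

\section{Energy Estimates for Weak Solutions: Proof of Theorem \ref{th1}}

\subsection{Operators and Functional Setup}

By the Riesz theorem, we define a bounded linear map $R:L^2(\Omega)\to\bV$ and a function $\bff\in H^1(0,T;\bV)$ through
\begin{equation}\label{R}
e(Rq,\bv)=(q,\dv\bv),\qquad e(\bff(t),\bv)=\langle\bF(t),\bv\rangle\qquad\text{for all }\bv\in\bV.
\end{equation}
Note that $\|\bff\|_\bV=\|\bF\|_{\bV'}$ and $\|\bff_t\|_\bV=\|\bF_t\|_{\bV'}$.

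\begin{lemma}\label{basis}
There is an orthogonal basis $(\varphi_j)_{j\ge1}$ of $V$ such that $(R\varphi_j)$ is orthonormal in $\bV$ and $\lambda_j:=\|\varphi_j\|_V^2\nearrow\infty$. For $q=\sum_ja_j\varphi_j\in V$,
\begin{equation}\label{parseval}
\|q\|_V^2=\sum_j\lambda_ja_j^2,\qquad \|Rq\|_\bV^2=\sum_ja_j^2,\qquad a_j=(\dv Rq,\varphi_j).
\end{equation}
\end{lemma}

\begin{proof}
The restriction $R:V\to\bV$ is compact, since $V$ embeds compactly in $L^2(\Omega)$. It is injective, since $Rq=\mathbf 0$ implies $\nabla q=\mathbf 0$ by \eqref{R}. By the spectral theorem, $V$ has an orthonormal basis $(\psi_j)$ with $R^*R\psi_j=\lambda_j^{-1}\psi_j$ and $0<\lambda_j\nearrow\infty$. Take $\varphi_j=\lambda_j^{1/2}\psi_j$, so that $e(R\varphi_i,R\varphi_j)=\delta_{ij}$. The two norm identities follow by orthogonality, and $a_j=e(R\varphi_j,Rq)=(\varphi_j,\dv Rq)$.
\end{proof}

\subsection{Reduced Problem}

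For $p\in L^2(0,T;V)$, define $A(p)$ and $G$ in $L^2(0,T;V')$ by
\[
\langle A(p),q\rangle=\big(\kappa(\dv(Rp+\bff))\nabla p,\nabla q\big),\qquad G=S-\dv\bff_t .
\]
By Assumption \ref{ass}, for almost every $t$,
\begin{equation}\label{A}
\|A(p)\|_{V'}\le k_2\|p\|_V,\qquad \langle A(p),p\rangle\ge k_1\|p\|_V^2 .
\end{equation}
Put $b_j=(d_0-\dv\bff(0),\varphi_j)$. Let $\bu_0\in\bV$ be any field with $\dv\bu_0=d_0$; one exists by (F1). Then $b_j=e(\bu_0-\bff(0),R\varphi_j)$, and Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_jb_j^2\le\|\bu_0-\bff(0)\|_\bV^2 .
\end{equation}

For $n\in\mathbb N\cup\{\infty\}$, we say that $p=\sum_{j=1}^na_j(t)\varphi_j\in L^2(0,T;V)$ {\em solves} $(P_n)$ if, for every positive integer $j\le n$,
\begin{equation}\label{modes}
a_j(t)=b_j+\int_0^t\langle G-A(p),\varphi_j\rangle\qquad\text{for almost every }t.
\end{equation}

\begin{lemma}\label{reduce}
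A pair $(p,\bu)$ is a weak solution if and only if $p$ solves $(P_\infty)$ and $\bu=Rp+\bff$.
\end{lemma}

\begin{proof}
Since $(\nabla p,\bv)=-(p,\dv\bv)$ and $\bV$ is separable, \eqref{weak} with $q=0$ says that $\bu=Rp+\bff$ for almost every $t$. Given this, the remaining conditions of Definition \ref{def} are equivalent to
\[
\zeta(t)=d_0+\int_0^t\big(S-A(p)\big)\quad\text{in }V'\text{ for almost every }t.
\]
Subtract $\dv\bff(t)=\dv\bff(0)+\int_0^t\dv\bff_t$ and apply both sides to $\varphi_j$. By \eqref{parseval}, the result is \eqref{modes}. This step is reversible because the span of the $\varphi_j$ is dense in $V$.
\end{proof}

\subsection{Estimates for the Reduced Problem}

\begin{lemma}\label{energy}
Let $p$ solve $(P_n)$, where $n\le\infty$. Then $Rp\in C([0,T];\bV)$, after modification on a null set, and for all $t\in[0,T]$
\begin{equation}\label{identity}
\|Rp(t)\|_\bV^2+2\int_0^t\langle A(p),p\rangle=\sum_{j=1}^nb_j^2+2\int_0^t\langle G,p\rangle .
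\end{equation}
Consequently,
\begin{equation}\label{bound}
\|Rp(t)\|_\bV^2+k_1\int_0^t\|p\|_V^2\le\|\bu_0-\bff(0)\|_\bV^2+\frac1{k_1}\int_0^T\|G\|_{V'}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=G-A(p)\in L^2(0,T;V')$. We identify $a_j$ with the absolutely continuous right side of \eqref{modes}, so that
\[
a_j(t)^2=b_j^2+2\int_0^t\langle h,a_j\varphi_j\rangle .
\]
Write $\Pi_mp=\sum_{j=1}^ma_j\varphi_j$. For integers $0\le l<m\le n$, summation over $l<j\le m$ gives
\begin{equation}\label{block}
\|R\Pi_mp(t)-R\Pi_lp(t)\|_\bV^2=\sum_{j=l+1}^mb_j^2+2\int_0^t\langle h,\Pi_mp-\Pi_lp\rangle .
\end{equation}
If $n$ is finite, the case $l=0$, $m=n$ is \eqref{identity}.

If $n=\infty$, then $\Pi_mp\to p$ in $L^2(0,T;V)$ by dominated convergence. Together with \eqref{bessel}, this shows that the right side of \eqref{block} tends to zero uniformly in $t$ as $l,m\to\infty$. Thus $(R\Pi_mp)$ converges in $C([0,T];\bV)$, and its limit equals $Rp$ almost everywhere. Taking $l=0$ and $m\to\infty$ in \eqref{block} gives \eqref{identity}.

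Finally, \eqref{bound} follows from \eqref{A}, \eqref{bessel}, and $2\langle G,p\rangle\le k_1^{-1}\|G\|_{V'}^2+k_1\|p\|_V^2$.
\end{proof}

\subsection{Concluding the Proof of Theorem \ref{th1}}

Let $(p,\bu)$ be a weak solution. By Lemma \ref{reduce}, we may apply Lemma \ref{energy} with $n=\infty$.

\vskip.2cm
\noindent\underline{Parts (i) and (ii).} The function $\bu=Rp+\bff$ is continuous into $\bV$. Choose $\bu_0$ as in (F1). Since $H^1(0,T;\bV)$ embeds in $C([0,T];\bV)$ and $\|G\|_{V'}\le\|S\|_{V'}+C\|\bF_t\|_{\bV'}$, inequality \eqref{bound} controls the first two terms of \eqref{est}. The third is controlled by $\zeta_t=S-A(p)$ and \eqref{A}. If $\kappa$ does not depend on $s$, the difference of two weak solutions is a weak solution with zero data, so it vanishes by \eqref{est}.

\vskip.2cm
\noindent\underline{Part (iii).} This computation serves only to recover the explicit constants of \cite{BMW} and is not used later. Unmarked norms in it are those of $\bV$. Set
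\[
\bw=Rp=\bu-\bff,\quad D(t)=\int_0^t\langle A(p),p\rangle,\quad \sigma^2=\frac1{k_1}\int_0^T\|S\|_{V'}^2,\quad N=\big(\|\bu_0-\bff(0)\|^2+\sigma^2\big)^{1/2}.
\]
We have $\langle G,p\rangle=\langle S,p\rangle-e(\bff_t,\bw)$ and $2\int_0^t\langle S,p\rangle\le\sigma^2+D(t)$. Hence \eqref{identity} and \eqref{bessel} give
\begin{equation}\label{w}
\|\bw(t)\|^2+D(t)\le N^2-2\int_0^te(\bff_t,\bw).
\end{equation}
For $\delta>0$, the function $y(t)=\delta+N^2+2\int_0^t\|\bff_t\|\|\bw\|$ therefore dominates $\|\bw(t)\|^2$, so $(\sqrt y)'\le\|\bff_t\|$. Integrating and letting $\delta\to0$ gives $\|\bw(t)\|\le N+\int_0^t\|\bff_t\|$. Add the bound $\|\bff(t)\|\le\|\bff(T)\|+\int_t^T\|\bff_t\|$ and apply the Cauchy--Schwarz inequality:
\begin{align*}
\|\bu(t)\|^2&\le\Big(N+\|\bff(T)\|+\int_0^T\|\bff_t\|\Big)^2\\
&\le\Big(\frac32+\frac12+T\Big)\Big(\frac23N^2+2\|\bff(T)\|^2+\int_0^T\|\bff_t\|^2\Big)\le(2+T)M.
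\end{align*}
The last step uses $\frac23\|\bu_0-\bff(0)\|^2\le2\|\bu_0\|^2+\|\bff(0)\|^2$.

Now put $t=T$ and $\bw=\bu-\bff$ in \eqref{w}. Since $2\int_0^Te(\bff_t,\bff)=\|\bff(T)\|^2-\|\bff(0)\|^2$, we obtain
\begin{align*}
\|\bu(T)\|^2+D(T)&\le2e(\bu(T),\bff(T))+\|\bu_0\|^2-2e(\bu_0,\bff(0))+\sigma^2-2\int_0^Te(\bff_t,\bu)\\
&\le\frac12\|\bu(T)\|^2+M+\int_0^T\|\bu\|^2 .
\end{align*}
As $M+T(2+T)M=(1+T)^2M$, this proves \eqref{explicit}. \qed

\section{Nonlinear Problem: Proof of Theorem \ref{th2}}\label{nonlinear}

By Lemma \ref{reduce}, existence amounts to solving $(P_\infty)$.

\subsection{Approximants}

For finite $n$, problem $(P_n)$ is the system $a'=\Phi(t,a)$, $a(0)=(b_1,\dots,b_n)$, where
\[
\Phi_j(t,a)=\langle G(t),\varphi_j\rangle-\big(\kappa(\cdot,t,\dv(Rq+\bff(t)))\nabla q,\nabla\varphi_j\big),\qquad q=\sum_{i=1}^na_i\varphi_i .
\]
The function $\Phi$ is measurable in $t$, continuous in $a$ by dominated convergence, and bounded by $C_n(\|G(t)\|_{V'}+|a|)$. Hence (F2) provides a solution $p^n=\sum_{j=1}^na_j^n\varphi_j$ on $[0,T]$. By \eqref{bound}, the sequence $(p^n)$ is bounded in $L^2(0,T;V)$. We pass to a subsequence with
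\[
p^n\rightharpoonup p=\sum_{j=1}^\infty a_j\varphi_j\quad\text{in }L^2(0,T;V).
\]

\subsection{Limit Passage}

\noindent\underline{Compactness.} Fix $j$. By \eqref{modes} and \eqref{A}, the functions $a_j^n$, $n\ge j$, are bounded in $H^1(0,T)$, and hence relatively compact in $C([0,T])$ by the Arzel\`a--Ascoli theorem. They converge weakly to $a_j$ in $L^2(0,T)$, so they converge uniformly to a representative of $a_j$. For $n\ge m$, \eqref{parseval} gives
\[
\int_0^T\|Rp^n-Rp\|_\bV^2\le\sum_{j=1}^m\int_0^T|a_j^n-a_j|^2+\frac1{\lambda_{m+1}}\int_0^T\|p^n-p\|_V^2 .
\]
Letting $n\to\infty$ and then $m\to\infty$ shows that $Rp^n\to Rp$ in $L^2(0,T;\bV)$. Thus $\zeta^n:=\dv(Rp^n+\bff)$ converges to $\zeta:=\dv(Rp+\bff)$ in $L^2(\Omega\times(0,T))$ and, along a further subsequence, almost everywhere.

\vskip.2cm
\noindent\underline{Identification of the limit.} For each $j$, dominated convergence gives $\kappa(\zeta^n)\nabla\varphi_j\to\kappa(\zeta)\nabla\varphi_j$ strongly in $\mathbf L^2(\Omega\times(0,T))$, while $\nabla p^n\rightharpoonup\nabla p$ weakly in the same space. Therefore, for every $t$,
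\[
\int_0^t\langle A(p^n),\varphi_j\rangle=\int_0^t\big(\nabla p^n,\kappa(\zeta^n)\nabla\varphi_j\big)\longrightarrow\int_0^t\langle A(p),\varphi_j\rangle .
\]
Each equation \eqref{modes} thus passes to the limit. So $p$ solves $(P_\infty)$, and $(p,Rp+\bff)$ is a weak solution.

\vskip.2cm
\noindent\underline{Spatial regularity.} Let $\Omega$ be of class $\mathcal C^2$ and $\bF\in L^2(0,T;\mathbf L^2(\Omega))$. Any weak solution satisfies $e(\bu,\bv)=(\bF-\nabla p,\bv)$ for all $\bv\in\bV$ and almost every $t$. Applying (F3) and taking the $L^2(0,T)$ norm gives \eqref{H2}. \qed

\begin{thebibliography}{99}
\small

\bibitem{auriault} J.-L. Auriault and E. Sanchez-Palencia, \'Etude du comportement macroscopique d'un milieu poreux satur\'e d\'eformable, {\em J. M\'ecanique} 16 (1977), 575--603.

\bibitem{biot} M. A. Biot, General solutions of the equations of elasticity and consolidation for a porous material, {\em J. Appl. Mech.} 23 (1956), 91--96.

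\bibitem{bgsw} L. Bociu, G. Guidoboni, R. Sacco, and J. T. Webster, Analysis of nonlinear poro-elastic and poro-visco-elastic models, {\em Arch. Ration. Mech. Anal.} 222 (2016), 1445--1519.

\bibitem{BMW} L. Bociu, B. Muha, and J. T. Webster, Weak solutions in nonlinear poroelasticity with incompressible constituents, {\em Nonlinear Anal. Real World Appl.} 67 (2022), 103563; arXiv:2108.10977.

\bibitem{BW} L. Bociu and J. T. Webster, Nonlinear quasi-static poroelasticity, {\em J. Differential Equations} 296 (2021), 242--278.

\bibitem{cao} Y. Cao, S. Chen, and A. J. Meir, Analysis and numerical approximations of equations of nonlinear poroelasticity, {\em Discrete Contin. Dyn. Syst. Ser. B} 18 (2013), 1253--1273.

\bibitem{ciarlet} P. G. Ciarlet, {\em Mathematical Elasticity, Vol. I: Three-Dimensional Elasticity}, North-Holland, 1988.

\bibitem{CL} E. A. Coddington and N. Levinson, {\em Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

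\bibitem{galdi} G. P. Galdi, {\em An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{hopf} E. Hopf, \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen, {\em Math. Nachr.} 4 (1951), 213--231.

\bibitem{kuttler} K. L. Kuttler, Time-dependent implicit evolution equations, {\em Nonlinear Anal.} 10 (1986), 447--463.

\bibitem{lee} J. J. Lee, Optimal control of quasi-static poroviscoelasticity with vanishing storage and structural viscosity, preprint, arXiv:2611.40482, 2026.

\bibitem{LM} J.-L. Lions and E. Magenes, {\em Non-Homogeneous Boundary Value Problems and Applications, Vol. I}, Springer, 1972.

\bibitem{indiana} R. E. Showalter, Degenerate evolution equations and applications, {\em Indiana Univ. Math. J.} 23 (1974), 655--677.

\bibitem{showmono} R. E. Showalter, {\em Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}, American Mathematical Society, 1997.

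\bibitem{show1} R. E. Showalter, Diffusion in poro-elastic media, {\em J. Math. Anal. Appl.} 251 (2000), 310--340.

\bibitem{tamura} T. Tamura, Eigenvalue problem of consolidation, {\em Mem. Fac. Eng. Kyoto Univ.} 42 (1980), no.~1.

\end{thebibliography}

\end{document}
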